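\documentclass[12pt]{amsart}

\usepackage{geometry}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[hidelinks]{hyperref}
\usepackage[capitalise,noabbrev]{cleveref}

\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\sG}{\mathsf G}
\newcommand{\sR}{\mathsf R}
\newcommand{\rA}{\mathrm A}
\newcommand{\rB}{\mathrm B}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator{\maxcut}{maxcut}
\DeclareMathOperator{\sign}{sign}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\title[A complexity dichotomy for Gromov--Wasserstein]{Gromov--Wasserstein Alignment of Point Clouds: Exact Algorithms and a Complexity Dichotomy}
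\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Gromov--Wasserstein (GW) distance aligns two datasets by solving a nonconvex quadratic program over couplings. Its statistical theory concerns the global optimum of this program, whereas standard solvers are only guaranteed to reach stationary points. We determine when the global optimum is within reach for point clouds in a fixed dimension $d\geq 2$. The answer depends only on the parity of the exponents $(p,q)$. If both are even integers, an exact optimal coupling for the unregularized problem can be computed in smoothed polynomial time, and in particular in expected polynomial time for samples from bounded densities. For all other rational exponents, including the original choice $q=1$, approximating the value to inverse polynomial accuracy is NP-hard already in the plane. This yields a gap between statistics and computation. The plug-in estimator converges at a polynomial rate for all exponents, but under the randomized exponential time hypothesis, polynomial-time estimators achieve only logarithmic rates unless $p$ and $q$ are even.
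\end{abstract}
\maketitle

\section{Introduction}

The $(p,q)$-Gromov--Wasserstein (GW) distance \cite{memoli,sturm} between probability measures $\mu_0,\mu_1$ on $\RR^d$ is
\begin{equation}
\label{eq:GW}
\mathsf{GW}_{p,q}(\mu_0,\mu_1)=\inf_{\pi\in\Pi(\mu_0,\mu_1)}\left(\int\bigl|\|x-x'\|^q-\|y-y'\|^q\bigr|^p\,d\pi\otimes\pi(x,y,x',y')\right)^{1/p},
\end{equation}
where $\Pi(\mu_0,\mu_1)$ is the set of couplings. A minimizer matches the two distributions while distorting pairwise distances as little as possible. For this reason \eqref{eq:GW} is used to register shapes and to integrate data recorded in unrelated coordinates. M\'emoli's original distance has $q=1$, while much of the recent theory treats $p=q=2$.

The plug-in estimator of \eqref{eq:GW} is now known to converge at a polynomial rate for all $p,q\geq1$ \cite{low}. Results of this kind describe a global minimum, and it has been unclear whether that minimum can be computed. The issue is visible in the work of Rioux, Marks, Passeggeri, and Goldfeld \cite{rmpg}. They obtain a variational form for GW between finite spaces and derive from it limit laws, an isomorphism test, and algorithms for the entropic problem. Their test requires an accurate value of the unregularized minimum, and they leave open the design of provably convergent algorithms without regularization. For general finite metric spaces the problem is NP-hard \cite{bgp,soh}. This leaves the basic geometric case of two point clouds in a fixed dimension.

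This work classifies that case for every $d\geq2$ and all rational $p,q\geq1$. When $p$ and $q$ are even integers, we give an algorithm that always returns an exact global optimum. Its expected running time is polynomial whenever the points are independent and have bounded densities. This covers both random samples and random perturbations of arbitrary inputs. For every other pair of exponents, we prove that inverse polynomial accuracy is NP-hard to achieve, so that no such algorithm exists unless $\mathrm{NP}\subseteq\mathrm{BPP}$. Two consequences follow. For $p=q=2$, the conditional gradient method terminates after polynomially many steps in expectation. For exponents that are not both even, no polynomial-time estimator attains any polynomial rate of convergence, under the same complexity assumption.

\subsection{Literature review}
Finite-dimensional variational forms for Euclidean GW were derived for $p=q=2$ in \cite{zgms} and for even exponents in \cite{paliy}. The form in \cite{rmpg} allows any exponents, at the price of auxiliary variables whose dimension may grow with the number of points. Convergent methods for entropic GW appear in \cite{rgk,rmpg,mrp}, and convergence to stationary points without regularization is proved in \cite{liang}.

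Global methods exploit low rank. Vavasis \cite{vavasis} approximates quadratic programs with a bounded number of negative eigenvalues in time polynomial in the inverse accuracy, and his scheme applies to even exponents. Methods designed for the quadratic GW problem in low dimension are given in \cite{ryner,soubrier}. These works do not give a polynomial bound for exact solution. On the negative side, NP-hardness for finite metric spaces was shown for $p=2$ by Soh \cite{soh} and for general $p$ by Breitung, Gervens, and P\"orzgen \cite{bgp}. We are not aware of an earlier result excluding inverse polynomial accuracy in a fixed Euclidean dimension.

Smoothed analysis was introduced by Spielman and Teng \cite{spielman}. We use the bounded density model of Beier and V\"ocking \cite{beier}, who connected smoothed polynomial time with pseudopolynomial time through a version of the isolation lemma \cite{mvv}. The closest precedents for our upper bound count Pareto optima \cite{roglin,moitra} or vertices of low-dimensional projections of polytopes \cite{kelner}. There the randomness acts directly on linear objectives or on the projection. In our problem only the $2N$ points are random, and the $N^2$ entries of a cost matrix are strongly dependent polynomial functions of them. Perturbed points were treated for the iterative closest point and $k$-means methods in \cite{arthur,amr}, which bound the running time of local search. Our extraction of a triangular family of permutations resembles the witness arguments of \cite{moitra}. Our packing argument adapts Minty's parametrization of monotone maps, see \cite{alberti}.

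\section{Notation and Background}

We write $[N]=\{1,\dots,N\}$ and let $\Leb$ denote Lebesgue measure. The total variation norm of a signed measure $\gamma$ is $\|\gamma\|$, and $\|\rA\|_\infty$ is the largest absolute entry of a matrix or vector. Constants $C$ may change from line to line. They depend only on $d,p,q$ and on other parameters declared to be fixed.

\subsection{Gromov--Wasserstein Problems}
For $z=(x,y)$ and $z'=(x',y')$, and for signed measures $\gamma,\gamma'$ on $\RR^d\times\RR^d$, set
\[
\Delta(z,z')=\bigl|\|x-x'\|^q-\|y-y'\|^q\bigr|^p,\qquad \langle\gamma,\gamma'\rangle=\int\Delta\,d\gamma\otimes\gamma',\qquad Q(\gamma)=\langle\gamma,\gamma\rangle.
\]
We work with the cost $\sG=\mathsf{GW}_{p,q}^p$, which is the minimum of $Q$ over couplings. Differentiating along segments shows that an optimal $\pi$ also minimizes the linear functional $\langle\pi,\cdot\rangle$ over couplings.

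A point cloud is a list $X=(x_1,\dots,x_N)$, with repetitions allowed. We write $\sG(X,Y)$ for the cost between the uniform measures on two clouds of the same size. By Birkhoff's theorem, their couplings are the convex combinations of the plans $\pi_\sigma=N^{-1}\sum_i\delta_{(x_i,y_{\sigma(i)})}$, where $\sigma$ is a permutation. Optimal couplings need not be permutations \cite{vayer}. Since $\Delta$ is Lipschitz on bounded sets, clouds in a fixed ball satisfy
\begin{equation}
\label{eq:Lip}
|\sG(X,Y)-\sG(X',Y')|\leq C\max_{i\in[N]}\bigl(\|x_i-x_i'\|+\|y_i-y_i'\|\bigr).
\end{equation}

Let $\hat\mu_{0,n},\hat\mu_{1,n}$ be the empirical measures of $n$ independent samples from each of two distributions $\mu_0,\mu_1$ on $[-1,1]^d$. Theorem 1.1(a) in \cite{low} states that, for $n\geq2$ and with $s=\min\{p,2\}$,
\begin{equation}
\label{eq:plugin}
\EE\bigl|\sG(\hat\mu_{0,n},\hat\mu_{1,n})-\sG(\mu_0,\mu_1)\bigr|\leq C\psi(n),\qquad
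\psi(n)=\begin{cases}n^{-1/2},&d<2s,\\ n^{-1/2}\log n,&d=2s,\\ n^{-s/d},&d>2s.\end{cases}
\end{equation}

\subsection{Smoothed Analysis}
For $\rho\geq1$, a \emph{$\rho$-smooth instance} consists of independent points $x_1,\dots,x_N,y_1,\dots,y_N$ in $[-1,1]^d$, each having a density bounded by $\rho$. The $2N$ densities are otherwise arbitrary. For example, one may move each point of an arbitrary input uniformly within a cube of side $\rho^{-1/d}$.

We use the Turing model. The algorithm receives the coordinates rounded toward zero to multiples of $2^{-B}$, where $B\geq N^2$. It is \emph{smoothed polynomial} if it returns $\sG(X,Y)$ to within $2^{-B}$ on every such input, and its expected running time on every $\rho$-smooth instance is at most $C(NB\rho)^C$.

We use two classical tools. The first is the Remez inequality of Brudnyi and Ganzburg \cite{brudnyi}. For a nonzero real polynomial $g$ of degree at most $n\geq 1$ on $\RR^s$ and $\eta>0$, it gives
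\begin{equation}
\label{eq:Remez}
\Leb\{t\in[-1,1]^s:|g(t)|\leq\eta\}\leq C_{s,n}\Bigl(\eta\big/\sup_{[-1,1]^s}|g|\Bigr)^{1/n}.
\end{equation}
The second is Murty's algorithm \cite{murty}, which lists the solutions of a linear assignment problem in order of value, in polynomial time per solution.

\section{The Dichotomy}

The main result is the following.

\begin{theorem}[Complexity dichotomy]
\label{thm:main}
Fix $d\geq2$ and rational numbers $p,q\geq1$.
\begin{enumerate}[leftmargin=*]
\item If $p$ and $q$ are both even integers, there is a deterministic smoothed polynomial algorithm that returns the exact value $\sG(X,Y)$ and an optimal coupling on every input. For $p=q=2$ it returns an optimal permutation in expected time at most $C_d(N\rho)^{cd^2}B^c$, where $c$ is an absolute constant.
\item Otherwise, there is a constant $C$ such that approximating $\sG(X,Y)$ to within $N^{-C}$ is NP-hard, even for clouds in $[-1,1]^2$ whose coordinates have $O(\log N)$ bits. Moreover, no smoothed polynomial algorithm exists unless $\mathrm{NP}\subseteq\mathrm{BPP}$.
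\end{enumerate}
\end{theorem}

For even exponents, $\Delta$ is a polynomial, so every linearization of $Q$ belongs to one finite-dimensional family of assignment problems. \Cref{sec:even} shows that this whole family has only polynomially many optimal permutations in expectation. For the other exponents, $\Delta$ has a singularity. \Cref{sec:hard} uses it to embed the maximum cut problem at polynomial precision. The two parts are completed in \cref{proof:main1,proof:main2}.

\begin{remark}[Relation to the variational form]
Theorem 1 in \cite{rmpg} writes the matrix of the quadratic program as $\rB_1^{\intercal}\rB_1-\rB_0^{\intercal}\rB_0$. It reduces GW to an outer minimization in as many variables as $\rB_0$ has rows. For even exponents this number can be bounded in terms of $d,p,q$. For all other exponents, \cref{prop:negative} below shows that it can be forced to grow linearly with the number of points. Part (2) of \cref{thm:main} shows that no other reformulation avoids the resulting difficulty, unless $\mathrm P=\mathrm{NP}$.
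\end{remark}

\section{Algorithms for Even Exponents}
\label{sec:even}

Fix a polynomial map $\Phi:\RR^d\to\RR^r$ with rational coefficients and degree at most $D$, such that $1,\Phi_1,\dots,\Phi_r$ are linearly independent. Put $k=r^2$. For $\rA\in\RR^{r\times r}$ and a permutation $\sigma$, let
\[
c_{\rA}(x,y)=\Phi(x)^{\intercal}\rA\,\Phi(y),\qquad F_\sigma(\rA)=\sum_{i=1}^Nc_{\rA}(x_i,y_{\sigma(i)}).
\]
We denote by $\cF_\varepsilon(\rA)$ the set of permutations whose value $F_\sigma(\rA)$ is within $\varepsilon$ of the maximum.

\subsection{Near-Optimal Assignments}
As $\rA$ varies, ties between permutations must occur, so no isolation lemma can hold for all $\rA$ at once. We show instead that a large family of near ties is unlikely to an arbitrarily high order.

\begin{proposition}[Few near-optimal permutations]
\label{prop:few}
Fix an integer $K\geq1$. For every $\rho$-smooth instance before rounding, every $\rA$ with $\|\rA\|_\infty=1$, and every $\varepsilon\in(0,1]$,
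\[
\PP\bigl(|\cF_\varepsilon(\rA)|>N^{4K}\bigr)\leq C(N\rho)^{3K}\varepsilon^{K/(8D)}.
\]
\end{proposition}

The proof, given in \cref{proof:few}, extracts $K+1$ near-optimal permutations whose values have affinely independent gradients with respect to $K$ of the random coordinates. A packing argument shows that this can happen only on a set of small volume. It requires no union bound over permutations.

\subsection{Listing All Optimal Assignments}
Choose an integer $C_1$ such that
\[
|F_\sigma(\rA)-F_\sigma(\rA')|\leq C_1N\|\rA-\rA'\|_\infty
\]
for all clouds in $[-1,1]^d$. Let $\cA_j$ be the set of matrices with $\|\rA\|_\infty=1$ whose entries are multiples of $(2^{j+1}C_1N)^{-1}$. When $K$ is large, the bound in \cref{prop:few} decays much faster than this grid grows. This suggests \cref{alg:list}.

\begin{algorithm}
\caption{List the optimal permutations of all costs $c_{\rA}$}
\label{alg:list}
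\begin{algorithmic}[1]
\Statex Given clouds $X,Y$ and an integer $K$,
\For{$j=1,\dots,\lfloor N^2/2\rfloor$}
\For{$\rA\in\cA_j$}
\State enumerate $\cF_{2^{-j}}(\rA)$, stopping if more than $N^{4K}$ elements are found
\EndFor
\If{no enumeration at this stage was stopped}
\State \Return $\cL=\bigcup_{\rA\in\cA_j}\cF_{2^{-j}}(\rA)$
\EndIf
\EndFor
\State \Return the list $\cL$ of all permutations
\end{algorithmic}
\end{algorithm}

\begin{theorem}[Polynomial list size]
\label{thm:list}
Fix an integer $m\geq1$ and set $K=8D((m+1)k+1)$. On every input, the output $\cL$ of \cref{alg:list} contains each permutation that maximizes $F_\sigma(\rA)$ for some $\rA\neq0$. On a $\rho$-smooth instance there is a random variable $Z\geq|\cL|$ such that the running time is at most $CZ(NB)^c$ and
\[
\EE[Z^m]\leq C(N\rho)^{cm^2Dk},
\]
where $c$ is an absolute constant.
\end{theorem}

The proof is in \cref{proof:list}. The list depends only on $\Phi$ and the data, so it serves every objective that is a function of the cross moments $\int\Phi(x)\Phi(y)^{\intercal}d\pi$. For instance, with $\Phi(x)=x$ it contains an optimal permutation for the inner product GW problem and all optimal permutations for the Wasserstein Procrustes problem.

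\subsection{The Conditional Gradient Method}
For $p=q=2$, the usual unregularized solver \cite{pot} moves from a coupling $\pi_t$ toward a permutation plan minimizing $\langle\pi_t,\cdot\rangle$, with exact line search. It stops when $\pi_t$ is stationary, meaning that $\pi_t$ itself minimizes this functional.

\begin{corollary}[Termination of conditional gradient]
\label{cor:cg}
Let $p=q=2$. On a $\rho$-smooth instance, the expected number of stationary permutations is at most $C_d(N\rho)^{cd^2}$. The same bound holds for the expected length of the longest run of the conditional gradient method, over all initializations and all ways of breaking ties.
\end{corollary}

Both quantities are controlled by $|\cL|$, see \cref{proof:main1}.

\section{Hardness for the Remaining Exponents}
\label{sec:hard}

We identify points of the unit circle with angles. A \emph{block} is a signed measure on pairs of angles of the form
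\[
(\delta_\theta-\delta_{-\theta})\otimes(\delta_{\vartheta'}-\delta_\vartheta).
\]
Blocks have zero marginals, and the negative of a block is a block. The first step is to find many nearly orthogonal directions in which $Q$ is concave, with curvature that is only polynomially small.

\begin{proposition}[Negative directions]
\label{prop:negative}
Suppose that $p,q\geq1$ are rational and not both even integers. Fix a sufficiently small rational $\ell>0$. There is a constant $C$ with the following property. For every integer $E\geq2$, one can compute in time polynomial in $E$ measures $\zeta_1,\dots,\zeta_E$, each a sum of at most $C$ blocks with rational angles in $[-2\ell,2\ell]$, such that
\begin{equation}
\label{eq:gram}
\bigl|\langle\zeta_e,\zeta_{e'}\rangle+\lambda\mathbf 1\{e=e'\}\bigr|\leq\frac{\lambda}{10E^2}\qquad\text{for all }e,e'\in[E].
\end{equation}
Here $\lambda\geq E^{-C}$ can be computed to accuracy $\delta$ in time polynomial in $E$ and $1/\delta$.
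\end{proposition}

The measures $\zeta_e$ are high-order finite differences, which cancel the smooth part of $\Delta$ and retain its singular part, see \cref{proof:negative}. The second step confines the optimal coupling to a cube whose edge directions are prescribed sums of these measures.

\begin{proposition}[Reduction from maximum cut]
\label{prop:reduction}
Suppose that $p,q\geq1$ are rational and not both even integers. To every graph $\cG$ with $E\geq2$ edges one can associate planar clouds $X,Y$ in the disc of radius $3/2$, of size $E\leq N\leq E^C$, and numbers $\Theta$ and $\lambda\geq E^{-C}$, such that
\[
\bigl|N^2\sG(X,Y)-\Theta+\lambda\maxcut(\cG)\bigr|\leq\lambda/5.
\]
The clouds, $\Theta$, and $\lambda$ can be computed to accuracy $\delta$ in time polynomial in $E$ and $1/\delta$.
\end{proposition}

Each vertex of $\cG$ is represented by a closed loop of points belonging alternately to $X$ and $Y$. Two points of high multiplicity force each loop to be matched by a mixture of its two perfect matchings. A reflection symmetry removes all terms that are linear in the mixture weights, and what remains is the cut function. The construction is in \cref{proof:reduction}.

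\section{Statistical Analysis}

We now ask whether the rate \eqref{eq:plugin} can be attained efficiently. A \emph{polynomial-time estimator} is a randomized algorithm that reads bits of $n$ samples from each distribution and outputs a number $\hat G_n$ in time polynomial in $n$. Its risk is
\[
R_n=\sup_{\mu_0,\mu_1}\EE\bigl|\hat G_n-\sG(\mu_0,\mu_1)\bigr|,
\]
where the supremum is over distributions on $[-1,1]^d$. The randomized exponential time hypothesis (ETH), see \cite{eth}, rules out randomized algorithms with running time $2^{o(t)}$ for 3-SAT on $t$ variables.

\begin{theorem}[Rates in polynomial time]
\label{thm:stat}
Fix $d\geq2$ and rational numbers $p,q\geq1$.
\begin{enumerate}[leftmargin=*]
\item If $p$ and $q$ are even integers, some polynomial-time estimator has $R_n=O(\psi(n))$.
\item Otherwise, unless $\mathrm{NP}\subseteq\mathrm{BPP}$, no polynomial-time estimator has $R_n=O(n^{-a})$ for any $a>0$. There are also constants $0<a_0<a_1$ such that some polynomial-time estimator has $R_n=O((\log n)^{-a_0})$, while under randomized ETH none has $R_n=O((\log n)^{-a_1})$.
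\end{enumerate}
\end{theorem}

For example, take M\'emoli's distance with $p=2$ in the plane. The plug-in estimator converges at the parametric rate $n^{-1/2}$, but under randomized ETH polynomial time permits only logarithmic rates. Part (1) also follows from approximation schemes such as \cite{vavasis}, and the new content is part (2). The proof is in \cref{proof:stat}.

\section{Proofs of Main Results}

\subsection{Proof of \texorpdfstring{\cref{prop:few}}{Proposition 1}}
\label{proof:few}
We use the following lemma, proved in \cref{proof:packing}.

\begin{lemma}
\label{lem:packing}
Let $(f_\sigma)$ be a finite family of $C^2$ functions on $[-1,1]^K$ whose gradients and Hessians have norm at most $\Lambda$. For $\varepsilon,v>0$, let $H$ be the set of points $t$ at which there are indices $\sigma_0,\dots,\sigma_K$ such that
\begin{enumerate}[leftmargin=*]
\item $f_{\sigma_a}(t)\geq\max_\sigma f_\sigma(t)-\varepsilon$ for $a=0,\dots,K$, and
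\item the simplex with vertices $\nabla f_{\sigma_0}(t),\dots,\nabla f_{\sigma_K}(t)$ has volume at least $v$.
\end{enumerate}
Then $\Leb(H)\leq C\varepsilon^{K/2}/v$, where $C$ depends only on $K$ and $\Lambda$.
\end{lemma}

Put $\eta=\varepsilon^{1/4}$. We refer to indices of $X$ as rows and to indices of $Y$ as columns.

\emph{Step 1: flat triples.} A triple $(i,j,l)$, consisting of a row $i$ and columns $j\neq l$, is \emph{flat} if
\[
\|\nabla_xc_{\rA}(x_i,y_j)-\nabla_xc_{\rA}(x_i,y_l)\|_\infty\leq\eta.
\]
The polynomial map $(x,y,y')\mapsto\nabla_xc_{\rA}(x,y)-\nabla_xc_{\rA}(x,y')$ has degree at most $2D$ and depends linearly on $\rA$. If it vanishes identically, then $(\Phi(x)-\Phi(0))^{\intercal}\rA(\Phi(y)-\Phi(0))=0$ for all $x,y$. The vectors $\Phi(x)-\Phi(0)$ span $\RR^r$, so this forces $\rA=0$. By compactness, whenever $\|\rA\|_\infty=1$, some component of the map has supremum norm at least $1/C$ on $[-1,1]^{3d}$. By \eqref{eq:Remez}, a given triple is flat with probability at most $C\rho^3\eta^{1/(2D)}$.

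Triples sharing no row or column involve independent points. The probability that there are $K$ disjoint flat triples is therefore at most
\begin{equation}
\label{eq:flat}
\bigl(CN^3\rho^3\eta^{1/(2D)}\bigr)^K.
\end{equation}
Outside this event, take a maximal disjoint family of flat triples and mark its rows and columns. Fewer than $3K$ indices are marked, and every flat triple contains a marked index.

\emph{Step 2: a triangular family.} Suppose in addition that $|\cF_\varepsilon(\rA)|>N^{4K}$. Classify these permutations by the images of the marked rows and the preimages of the marked columns. Some class $\mathcal H_1$ has more than $N^K$ elements.

For $a=1,\dots,K$, choose a row $i_a$ on which the members of $\mathcal H_a$ do not all agree. Let $\mathcal H_{a+1}$ be a largest subset of $\mathcal H_a$ on which $\sigma(i_a)$ is constant, and pick $\sigma_a\in\mathcal H_a\setminus\mathcal H_{a+1}$. The process can continue because $|\mathcal H_{a+1}|>N^{K-a}$. Finally pick $\sigma_0\in\mathcal H_{K+1}$. The rows $i_a$ are distinct, and
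\begin{equation}
\label{eq:triangular}
\sigma_a(i_b)=\sigma_0(i_b)\quad\text{for }b<a,\qquad\sigma_a(i_a)\neq\sigma_0(i_a).
\end{equation}
Members of $\mathcal H_1$ agree on marked rows and columns. Hence the triple $(i_a,\sigma_a(i_a),\sigma_0(i_a))$ contains no marked index and is not flat. Choose a coordinate $e_a\in[d]$ in which the corresponding difference of gradients exceeds $\eta$ in absolute value.

Let $t_a$ be coordinate $e_a$ of $x_{i_a}$. Regard $F_\sigma(\rA)$ as a function $f_\sigma$ of $t=(t_1,\dots,t_K)$, with all other coordinates fixed. Only $K$ terms of the sum depend on $t$, so the gradient and Hessian of $f_\sigma$ are bounded independently of $N$. The derivative $\partial_bf_\sigma$ depends on $\sigma$ only through $\sigma(i_b)$. By \eqref{eq:triangular}, the matrix $\bigl(\partial_b(f_{\sigma_a}-f_{\sigma_0})(t)\bigr)_{a,b\in[K]}$ is triangular, with diagonal entries exceeding $\eta$ in absolute value. Thus $t$ belongs to the set $H$ of \cref{lem:packing} with $v=\eta^K/K!$.

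\emph{Step 3: conclusion.} There are at most $(Nd)^K$ choices of rows and coordinates. Fix one, and condition on all points other than $x_{i_1},\dots,x_{i_K}$. The joint density of these $K$ points is at most $\rho^K$. By Fubini's theorem and \cref{lem:packing}, the probability that $t\in H$ is at most $C\rho^K\varepsilon^{K/2}\eta^{-K}$. Adding \eqref{eq:flat} gives
\[
\PP\bigl(|\cF_\varepsilon(\rA)|>N^{4K}\bigr)\leq C(N\rho)^{3K}\varepsilon^{K/(8D)}+C(N\rho)^K\varepsilon^{K/4},
\]
which proves the claim.
\qed

\subsection{Proof of \texorpdfstring{\cref{thm:list}}{Theorem 2}}
\label{proof:list}
Let $\sigma$ be optimal for some $\rA'\neq0$, normalized so that $\|\rA'\|_\infty=1$. Rounding the entries of $\rA'$ gives $\rA\in\cA_j$ with $|F_\tau(\rA)-F_\tau(\rA')|\leq2^{-j-1}$ for every permutation $\tau$. Hence $\sigma\in\cF_{2^{-j}}(\rA)$, so the output is correct whichever stage returns it.

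Put $j_*=\lfloor N^2/2\rfloor$. Let $J$ be the stage at which the algorithm returns, with $J=\infty$ if it reaches the last line. We have $|\cA_j|\leq(CN2^j)^k$. By Murty's algorithm, the bounds on the list size and running time hold with
\[
Z=CN^{4K+k}\,2^{k\min\{J,j_*\}}+N!\,\mathbf 1\{J=\infty\}.
\]
If $N$ is bounded by a constant, then so is $Z$, so assume that $N$ is large.

Rounding the input changes each $F_\sigma(\rA)$ by at most $CN2^{-B}\leq2^{-j_*-1}$. For $j\leq j_*$, a permutation that is $2^{-j}$-optimal for the rounded instance is therefore $2^{1-j}$-optimal for the unrounded one. \Cref{prop:few}, a union bound over $\cA_j$, and the choice of $K$ give
\[
\PP(J>j)\leq C(N2^j)^k(N\rho)^{3K}2^{-jK/(8D)}=CN^k(N\rho)^{3K}2^{-j(mk+1)}
\]
for $1\leq j\leq j_*$. Summing over $j$ yields $\EE\bigl[2^{mk\min\{J,j_*\}}\bigr]\leq CN^k(N\rho)^{3K}$. The quantity $(N!)^m\,\PP(J=\infty)$ obeys the same bound, because $(N!)^m2^{-j_*}$ is bounded in $N$. Consequently,
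\[
\EE[Z^m]\leq CN^{(4K+k)m+k}(N\rho)^{3K}.
\]
Since $K\leq24mDk$, this is the stated estimate.
\qed

\subsection{Proof of \texorpdfstring{\cref{thm:main}}{Theorem 1}(1) and \texorpdfstring{\cref{cor:cg}}{Corollary 1}}
\label{proof:main1}
Let $p,q$ be even, and let $\Phi$ list all nonconstant monomials of degree at most $pq$. Expanding the polynomial $\Delta$ shows that, on couplings of $X$ and $Y$, the value $Q(\pi)$ depends only on
\[
M(\pi)=\int\Phi(x)\Phi(y)^{\intercal}\,d\pi\in\RR^{r\times r},
\]
because the remaining moments are fixed by the marginals. The image of $M$ is the polytope spanned by the points $M(\pi_\sigma)$. Each vertex of this polytope is the unique maximizer of some nonzero linear functional. It therefore equals $M(\pi_\sigma)$ for some $\sigma\in\cL$. By Carath\'eodory's theorem, some optimal coupling is a convex combination of at most $k+1$ plans $\pi_\sigma$ with $\sigma\in\cL$.

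It remains to minimize a rational quadratic function over the simplex of weights, for each $(k+1)$-tuple in $\cL$. Among the minimizers of a quadratic function on a polytope, choose one lying in a face of smallest dimension. The Hessian restricted to that face is positive definite. Indeed, it is positive semidefinite, and a null direction would lead to a minimizer in a smaller face. This minimizer is thus the unique stationary point on the affine hull of the face. Solving one linear system per face and retaining the best feasible solution gives the exact minimum. The time required is $|\cL|^{k+1}$ times a polynomial in $N$ and $B$, so \cref{thm:list} with $m=k+1$ proves the first assertion.

For $p=q=2$, take $\Phi(x)=(x,\|x\|^2)$, so that $D=2$ and $k=(d+1)^2$. We use two standard identities, see \cite{dumont}. Both follow by expanding the squared norms. First, for $\gamma$ with zero marginals,
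\[
Q(\gamma)=-8\Bigl\|\int xy^{\intercal}d\gamma\Bigr\|_{\mathrm F}^2\leq0.
\]
Thus $Q$ is concave on couplings, and some permutation is optimal. Second, for any coupling $\pi$,
\[
\int\Delta\bigl((x,y),z'\bigr)\,d\pi(z')=-2c_{\rA}(x,y)+f(x)+g(y)
\]
for some functions $f,g$ and a matrix $\rA$. The coefficient of $\|x\|^2\|y\|^2$ in $c_{\rA}$ is $1$, so $\rA\neq0$. Hence every permutation minimizing $\langle\pi,\cdot\rangle$ belongs to $\cL$. In particular, $\cL$ contains all stationary permutations, and therefore all optimal ones. Evaluating $Q$ on $\cL$ and using \cref{thm:list} with $m=1$ gives the running time in \cref{thm:main}(1) and the first bound in \cref{cor:cg}.

If the conditional gradient method does not stop at $\pi_t$, then $Q$ is concave along the search segment and has negative initial slope. Exact line search takes the full step and strictly decreases $Q$. The iterates after the initial one are therefore distinct elements of $\cL$, which proves the second bound.
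\qed

\subsection{Proof of \texorpdfstring{\cref{prop:negative}}{Proposition 2}}
\label{proof:negative}
Fix an integer $m$ with $2m>\max\{p,q\}$. For $h>0$, define
\[
\omega_t=\sum_{a=0}^m(-1)^a\binom ma\delta_{t+ah},\qquad
D_h\varphi(u)=\sum_{j=-m}^m(-1)^j\binom{2m}{m+j}\varphi(u+jh).
\]
Up to sign, $D_h$ is the central difference of order $2m$. It annihilates polynomials of degree less than $2m$, and
\begin{equation}
\label{eq:difference}
|D_h\varphi(u)|\leq h^{2m}\sup_{|v-u|\leq mh}|\varphi^{(2m)}(v)|
\end{equation}
whenever $\varphi$ is smooth on this interval. For $\varphi=|\cdot|^b$, we have $D_h\varphi(0)=\kappa(b)h^b$, where $\kappa(b)=\sum_j(-1)^j\binom{2m}{m+j}|j|^b$. The next fact is classical, and we include a proof in \cref{proof:kappa}.

\begin{lemma}
\label{lem:kappa}
If $0<b<2m$ is not an even integer, then $\kappa(b)\neq0$. If $0<b<2$, then $\kappa(b)<0$.
\end{lemma}

Let $s(u)=2|\sin(u/2)|$ be the length of the chord subtending the angle $u$. Let $\beta$ be one of the measures
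\[
\beta_1=\delta_0-\delta_\ell,\qquad\beta_2=\delta_0-2\delta_\ell+\delta_{2\ell},
\]
and write $\beta_\vartheta$ for its mass at $\vartheta$. Vandermonde's identity gives
\begin{equation}
\label{eq:pairing}
\langle\omega_t\otimes\beta,\omega_{t'}\otimes\beta\rangle=D_h\varphi(t-t'),\qquad
\varphi(u)=\sum_{\vartheta,\vartheta'}\beta_\vartheta\beta_{\vartheta'}\bigl|s(u)^q-s(\vartheta-\vartheta')^q\bigr|^p.
\end{equation}
The function $\varphi$ is even. On $[-3\ell,3\ell]$ it is smooth outside $\Sigma=\{0,\pm\ell,\pm2\ell\}$. Its singularities are of power type with positive exponents, so
\begin{equation}
\label{eq:derivative}
|\varphi^{(2m)}(u)|\leq C\operatorname{dist}(u,\Sigma)^{-2m}.
\end{equation}

\emph{Step 1: one negative direction.} We find $\beta$, a measure $\alpha_t$, and constants $b\in\{p,q\}$ and $c_0>0$ such that
\begin{equation}
\label{eq:one}
Q(\alpha_t\otimes\beta)=-(c_0+o(1))h^b\qquad\text{as }h\downarrow0,
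\end{equation}
with the left side independent of $t$. Two cases cover all exponents that are not both even.

\emph{Case A: $q$ is not an even integer, and either $q<2$ or $p\geq2$.} As $u\to0$, we have $\varphi(u)=\varphi(0)+\Gamma(\beta)|u|^q+o(|u|^q)$, where
\[
\Gamma(\beta)=-p\sum_{\vartheta\neq\vartheta'}\beta_\vartheta\beta_{\vartheta'}\,s(\vartheta-\vartheta')^{q(p-1)}+\mathbf 1\{p=1\}\sum_\vartheta\beta_\vartheta^2.
\]
Hence $D_h\varphi(0)=(\Gamma(\beta)\kappa(q)+o(1))h^q$. We always have $\Gamma(\beta_1)>0$. If $q<2$, then $\Gamma(\beta_1)\kappa(q)<0$ by \cref{lem:kappa}. If $q>2$, then $p\geq2$ and $q(p-1)>2$. For small $\ell$ it follows that
\[
\Gamma(\beta_2)=-2p\bigl(s(2\ell)^{q(p-1)}-4s(\ell)^{q(p-1)}\bigr)<0,
\]
so one of $\beta_1,\beta_2$ satisfies $\Gamma(\beta)\kappa(q)<0$. With this $\beta$, \eqref{eq:one} holds for $\alpha_t=\omega_t$ and $b=q$.

\emph{Case B: $p$ is not an even integer, and either $q$ is an even integer or $p<2<q$.} Take $\beta=\beta_1$, so that
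\[
\varphi(u)=2s(u)^{pq}-2\bigl|s(u)^q-s(\ell)^q\bigr|^p.
\]
Near $0$, the first term is $o(|u|^p)$. The second term is smooth if $q$ is even, and equals a constant plus $o(|u|^p)$ if $q>p$. In either case $D_h\varphi(0)=o(h^p)$.

Near $\ell$, the first term is smooth. The second equals $-2(\Gamma+o(1))|u-\ell|^p$, where $\Gamma=|(s^q)'(\ell)|^p>0$. Thus $D_h\varphi(\ell)=(-2\Gamma\kappa(p)+o(1))h^p$. Put $\alpha_t=\omega_t+\sign(\kappa(p))\,\omega_{t+\ell}$. By \eqref{eq:pairing},
\[
Q(\alpha_t\otimes\beta)=2D_h\varphi(0)+2\sign(\kappa(p))D_h\varphi(\ell)=-(4\Gamma|\kappa(p)|+o(1))h^p,
\]
which is \eqref{eq:one} with $b=p$.

\emph{Step 2: many directions.} Let $\sR$ be the reflection $\theta\mapsto-\theta$. Set
\[
t_e=\frac\ell8+\frac{e\ell}{8E},\qquad\zeta_e=(\alpha_{t_e}-\sR_\sharp\alpha_{t_e})\otimes\beta,\qquad\lambda=-2Q(\alpha_t\otimes\beta).
\]
The measures $\alpha_t$ and $\beta$ have bounded integer coefficients, and $\beta$ has total mass zero. Hence $\zeta_e$ is a sum of boundedly many blocks.

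Assume that $mh\leq\ell/(16E)$, so that all angles lie in $[-2\ell,2\ell]$. Note that $\sR_\sharp\omega_t=(-1)^m\omega_{-t-mh}$. Expand $\langle\zeta_e,\zeta_{e'}\rangle$ using \eqref{eq:pairing}. If $e=e'$, the pairings of $\alpha_{t_e}\otimes\beta$ with itself and of its reflection with itself contribute $-\lambda$. Every other term is $\pm D_h\varphi(u)$, where up to sign either
\[
u\in t_e-t_{e'}+\{0,\pm\ell\}\ \text{ with }e\neq e',\qquad\text{or}\qquad u\in t_e+t_{e'}+mh+\{0,\ell,2\ell\}.
\]
We have $|t_e-t_{e'}|\leq\ell/8$ and $t_e+t_{e'}\in(\ell/4,\ell/2]$. Each such $u$ is therefore at distance at least $\ell/(8E)$ from $\Sigma$. By \eqref{eq:difference} and \eqref{eq:derivative}, these terms sum to $O((Eh)^{2m})$.

On the other hand, $\lambda\geq c_0h^b$ for small $h$, and $b<2m$. Taking $h=E^{-C'}$ for a sufficiently large integer constant $C'$ gives \eqref{eq:gram}. Finally, $\lambda$ is an explicit finite sum of rational powers of trigonometric expressions, so it can be approximated in polynomial time.
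\qed

\subsection{Proof of \texorpdfstring{\cref{prop:reduction}}{Proposition 3}}
\label{proof:reduction}
We will apply the following exact penalty lemma twice. Its proof is in \cref{proof:penalty}.

\begin{lemma}
\label{lem:penalty}
Let $\cK$ be the convex hull of a finite set $S$ of measures, and let $c$ be a linear functional. Suppose that at each element of $S$, either $c$ attains its minimum over $\cK$ or it exceeds that minimum by at least $g>0$. Let $\Psi$ be $\Lambda$-Lipschitz on $\cK$ in total variation. If $2ng>\Lambda\operatorname{diam}(\cK)$, then every minimizer of $2nc+\Psi$ over $\cK$ minimizes $c$.
\end{lemma}

In this proof every point has mass one. Couplings then have total mass $N$, and the minimum of $Q$ is $N^2\sG(X,Y)$. The parameters are chosen in the order $\ell,n_2,\eta,n_1$, and their values are given where they are needed.

\emph{Step 1: the clouds.} Discard isolated vertices, orient the edges, and number them $1,\dots,E$. Take $\zeta_e$ and $\lambda$ from \cref{prop:negative}. For a vertex $v$, put
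\[
\gamma_v=\sum_{e\text{ leaving }v}\zeta_e-\sum_{e\text{ entering }v}\zeta_e,
\]
written as a sum of $b_v\geq1$ blocks. Form a word $w_1,\dots,w_n$ of length $n=8b_v+1$ as follows. Start with $w_1=0$, and for each block $(\delta_\theta-\delta_{-\theta})\otimes(\delta_{\vartheta'}-\delta_\vartheta)$ append the eight angles
\begin{equation}
\label{eq:word}
\vartheta,\ \theta,\ \vartheta',\ 0,\ \vartheta',\ -\theta,\ \vartheta,\ 0.
\end{equation}
The \emph{loop} of $v$ consists of the following points, each described by an integer level and an angle:
\begin{itemize}[leftmargin=*]
\item outgoing points $P_j$, at level $j$ and angle $w_j$, for $j\in[n]$;
\item returning points $P_j'$, at level $j$ and angle $180^\circ$, for $j\in[n]$;
\item end points $P_0$ and $P_{n+1}$, at levels $0$ and $n+1$ and angle $90^\circ$.
\end{itemize}
Points at odd levels belong to $X$, and points at even levels belong to $Y$. Each cloud receives $n+1$ points from this loop.

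Stack the loops by shifting their levels, so that each loop starts two levels above the end of the previous one. Let $L$ be the total number of loop points in each cloud. Then $E\leq L\leq CE$, and all levels are at most $2L$. A point at level $j$ is placed in the plane at its angle and at radius $(1+j\eta)^{1/q}$, where $0<\eta\leq1/(4L)$. Finally, add to each cloud $n_1$ copies of the origin and $n_2$ copies of $o=(1/2,0)$. We call these points anchors.

Consider pairs of points at adjacent levels. They are the edges of the cycles
\[
P_0,P_1,\dots,P_n,P_{n+1},P_n',\dots,P_1',P_0,
\]
together with the pairs $\{P_j,P'_{j\pm1}\}$ of an outgoing and a returning point, which we call \emph{rungs}. The cycle of $v$ has two perfect matchings. Let $M_v^+$ be the one containing $\{P_1,P_2\}$, and let $M_v^-$ be the other. We view both as measures on pairs $(x,y)$.

A bar denotes the image of a measure under radial projection of both points onto the unit circle. The segment \eqref{eq:word}, with the preceding $0$, contributes
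\[
\begin{aligned}
&\delta_{(0,\vartheta)}+\delta_{(\theta,\vartheta')}+\delta_{(0,\vartheta')}+\delta_{(-\theta,\vartheta)}&&\text{to }\bar M_v^+,\\
&\delta_{(\theta,\vartheta)}+\delta_{(0,\vartheta')}+\delta_{(-\theta,\vartheta')}+\delta_{(0,\vartheta)}&&\text{to }\bar M_v^-.
\end{aligned}
\]
The difference of these two measures is the corresponding block. The edges involving returning or end points contribute equally to both matchings, and their first angles are $0$ or $180^\circ$.

Call a measure on pairs of angles even or odd according to its behavior under reflection of the first angle. We have shown that
\begin{equation}
\label{eq:parity}
\bar M_v^+-\bar M_v^-=\gamma_v\ \text{ is odd},\qquad\bar M_v^++\bar M_v^-\ \text{ is even}.
\end{equation}
Reflecting the first angle in both arguments preserves $\Delta$. Even and odd measures are therefore orthogonal for $\langle\cdot,\cdot\rangle$.

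\emph{Step 2: the origin forces adjacent levels.} Put $N'=n_2+L$, and write a coupling as $\pi=n_1\delta_{(0,0)}+\tilde\pi$, where $0$ here denotes the origin. At most $N'$ units of mass leave the origin, so $\|\tilde\pi\|\leq3N'$. Moreover,
\[
Q(\pi)=2n_1\int c_1\,d\pi+Q(\tilde\pi),\qquad c_1(x,y)=\bigl|\|x\|^q-\|y\|^q\bigr|^p.
\]
Two loop points at adjacent levels have cost $c_1=\eta^p$. Any other pair of loop points from $X$ and $Y$ has cost at least $(3\eta)^p$. An anchor has cost zero when paired with a copy of itself. Otherwise its cost is bounded below by a positive constant, which exceeds $2\eta^p$ when $\eta$ is small.

Thus the minimum of $\int c_1\,d\pi$ is $L\eta^p$. A permutation attains it exactly when it matches anchors to their copies and loop points to adjacent levels. Every other permutation costs at least $\eta^p$ more. The function $\pi\mapsto Q(\tilde\pi)$ is $CN'$-Lipschitz, and the set of couplings has diameter at most $6N'$. Take $n_1=\lceil C(N')^2\eta^{-p}\rceil$ with $C$ large. By \cref{lem:penalty}, every optimal coupling has the form
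\[
\pi=n_1\delta_{(0,0)}+n_2\delta_{(o,o)}+\xi,
\]
where $\xi$ is a coupling of the loop points supported on adjacent levels.

For such a coupling,
\[
Q(\pi)=2n_1L\eta^p+2n_2\int c_2\,d\xi+Q(\xi),\qquad c_2(x,y)=\bigl|\|x-o\|^q-\|y-o\|^q\bigr|^p.
\]
Radial projection moves each loop point by at most $2L\eta$. Replacing $\xi$ by $\bar\xi$ changes the last two terms by at most $C(n_2+L)L^2\eta$. We choose $\eta$ inverse polynomial in $E$ so that this is at most $\lambda/10$. It follows that
\begin{equation}
\label{eq:projected}
\Bigl|N^2\sG(X,Y)-2n_1L\eta^p-\min_\xi\Bigl\{2n_2\int c_2\,d\bar\xi+Q(\bar\xi)\Bigr\}\Bigr|\leq\frac\lambda{10}.
\end{equation}

\emph{Step 3: the second anchor removes the rungs.} On the unit circle,
\[
c_2(\theta,\vartheta)=|f(\theta)-f(\vartheta)|^p,\qquad f(\theta)=(5/4-\cos\theta)^{q/2}.
\]
The function $f$ is even and strictly increasing from $0$ to $180^\circ$. Put
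\[
\chi=c_2(0,180^\circ),\qquad\tau=c_2(180^\circ,90^\circ)-c_2(0,90^\circ).
\]
Both terms defining $\tau$ lie strictly between $0$ and $\chi$. Hence $g=\chi-|\tau|$ is positive, and it depends only on $p$ and $q$.

Assign a potential to each point of a loop by setting the potential of $P_1$ to zero and requiring that, on every edge of the cycle, the two potentials sum to the projected cost $c_2$. This is consistent around the cycle, because $c_2$ is even and $\int c_2\,d\gamma_v=0$ by \eqref{eq:parity}.

The same cancellation holds for each block separately, so the potential returns to zero after each segment \eqref{eq:word}. The edges within a segment have cost $O(\ell)$. All outgoing points therefore have potential $O(\ell)$, with a constant depending only on $p$ and $q$. Passing from $P_1$ through $P_0$ to $P_1'$ shows that returning points have potential $\tau$ if they belong to $X$ and $-\tau$ if they belong to $Y$. The cost of a rung consequently exceeds the sum of its potentials by $\chi\pm\tau+O(\ell)$. We fix $\ell$ small enough that this is at least $g/2$ and that \cref{prop:negative} applies.

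The feasible measures $\xi$ are the convex combinations of perfect matchings between adjacent levels. All matchings without rungs have the same projected $c_2$-cost, namely the sum of the potentials. Every other matching costs at least $g/2$ more. The function $\xi\mapsto Q(\bar\xi)$ is $CL$-Lipschitz on a set of diameter at most $2L$. Take $n_2=\lceil CL^2\rceil$ with $C$ large. By \cref{lem:penalty}, the minimum in \eqref{eq:projected} is attained by a measure $\xi$ supported on the cycles.

\emph{Step 4: the cut function.} The couplings supported on the cycles are
\[
\xi=\sum_v\Bigl(\frac{1+t_v}2M_v^++\frac{1-t_v}2M_v^-\Bigr),\qquad t_v\in[-1,1].
\]
Let $\xi_0$ correspond to $t=0$. For an edge $e$ oriented from $u$ to $v$, set $a_e=(t_u-t_v)/2$. By \eqref{eq:parity}, we have $\bar\xi=\bar\xi_0+\sum_ea_e\zeta_e$, where $\bar\xi_0$ is even and the sum is odd. Therefore
\[2n_2\int c_2\,d\bar\xi+Q(\bar\xi)=2n_2\int c_2\,d\bar\xi_0+Q(\bar\xi_0)+Q\Bigl(\sum_ea_e\zeta_e\Bigr).
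\]
Since $|a_e|\leq1$, \eqref{eq:gram} shows that the last term is within $\lambda/10$ of $-\lambda\sum_ea_e^2$. The function $\sum_ea_e^2$ is convex in $t$. Its maximum over the cube is attained at a vector of signs and equals $\maxcut(\cG)$. Combining this with \eqref{eq:projected} proves the proposition with
\[
\Theta=2n_1L\eta^p+2n_2\int c_2\,d\bar\xi_0+Q(\bar\xi_0).
\]
The quantities $n_2,\eta^{-1},n_1$ are polynomially bounded in $E$, and any integers of the same order above the stated thresholds can be used for $n_1,n_2$. All coordinates and $\Theta$ are given by explicit formulas, so they can be approximated in polynomial time.
\qed

\subsection{Proof of \texorpdfstring{\cref{thm:main}}{Theorem 1}(2)}
\label{proof:main2}
Scale the clouds of \cref{prop:reduction} by $1/2$. This places them in $[-1,1]^2$ and multiplies $\sG$ by $2^{-pq}$. We have $\lambda\geq N^{-C}$. By \eqref{eq:Lip}, rounding the coordinates to $O(\log N)$ bits changes $2^{pq}N^2\sG$ by at most $\lambda/10$. For a sufficiently large constant $C'$, an approximation of the new value to within $N^{-C'}$ thus determines the integer $\maxcut(\cG)$. Computing this integer is NP-hard \cite{gjs}.

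Now embed the clouds in $\RR^d$. Partition $[-1,1]^d$ into dyadic cells whose side is a small constant multiple of $N^{-C'}$. Replace each point independently by a uniform point of its cell. The result is a $\rho$-smooth instance with $\rho$ polynomial in $N$, and its rounding to $B=N^2$ bits can be sampled in polynomial time. By \eqref{eq:Lip}, for large $N$ its value differs from the original one by at most $N^{-C'}/2$.

Run a smoothed polynomial algorithm on this instance for four times its expected time bound. By Markov's inequality, it halts with probability at least $3/4$, and its output then determines $\maxcut(\cG)$. Hence $\mathrm{NP}\subseteq\mathrm{BPP}$.
\qed

\subsection{Proof of \texorpdfstring{\cref{thm:stat}}{Theorem 3}}
\label{proof:stat}
For (1), resample each observation uniformly in its dyadic cell of side between $1/(2n)$ and $1/n$. Conditionally on the data, this is a $(2n)^d$-smooth instance. Run the algorithm of \cref{thm:main}(1) with $B=n^2$ for $n$ times its expected time bound, and output zero if it has not finished. That event has probability at most $1/n$. Since $\sG$ is bounded, \eqref{eq:Lip} and \eqref{eq:plugin} give $R_n\leq C\psi(n)+C/n$.

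For the lower bounds in (2), take the rounded clouds of \cref{proof:main2} for a graph with $E$ edges. There is a constant $C_2$ such that their value, to within $E^{-C_2}$, determines the maximum cut. We can efficiently draw $n$ samples from the uniform measure on each cloud. If $R_n\leq E^{-C_2}/4$, Markov's inequality shows that the estimator determines the maximum cut with probability at least $3/4$.

If $R_n=O(n^{-a})$, a sample size polynomial in $E$ suffices, and so $\mathrm{NP}\subseteq\mathrm{BPP}$. If $R_n=O((\log n)^{-a_1})$, it suffices to take $\log n=O(E^{C_2/a_1})$, so the total time is $\exp(O(E^{C_2/a_1}))$. A 3-SAT instance on $t$ variables reduces to maximum cut with $E\leq t^{C_3}$ edges for some constant $C_3$. Any $a_1>C_2C_3$ therefore contradicts randomized ETH.

For the upper bound in (2), keep only the first $m=\lceil\sqrt{\log n}\rceil$ observations from each sample. Approximate the values of $\Delta$ by rationals to within $1/n$. The coupling polytope has at most $2^{m^2}$ faces, which is polynomial in $n$. Enumerating them as in \cref{proof:main1} solves the resulting quadratic program exactly in polynomial time. By \eqref{eq:plugin}, the risk is at most $C\psi(m)+1/n=O((\log n)^{-a_0})$ for some $a_0>0$.
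\qed

\section{Concluding Remarks}

For point clouds in a fixed dimension $d\geq2$, the parity of the exponents determines whether the unregularized GW problem is solvable in smoothed polynomial time, assuming $\mathrm{NP}\not\subseteq\mathrm{BPP}$. It also determines whether the cost can be estimated at a polynomial rate in polynomial time. In particular, the choices $q=1$ and $q=2$ share the plug-in rate \eqref{eq:plugin} when $p=2$, but they fall on opposite sides of both classifications.

The polynomial in \cref{thm:main}(1) has a large degree, and \cref{alg:list} is not intended as a practical solver. Its analysis uses uniform weights on clouds of equal size, and an extension to arbitrary weights would be of interest. The reduction uses both a radial and an angular coordinate, so it does not classify the problem on the line. Finally, the distributions behind \cref{thm:stat}(2) are atomic and depend on the target accuracy. We do not know whether the gap between statistics and computation persists for densities that are bounded uniformly in $n$.

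\appendix

\section{Proofs of Auxiliary Results}

\subsection{Proof of \texorpdfstring{\cref{lem:packing}}{Lemma 1}}
\label{proof:packing}
Each function $f_\sigma(t)+\Lambda\|t\|^2/2$ is convex on the cube. Let $f$ be their maximum. For $t\in H$, choose a simplex as in the statement, and let $S_t$ be its translate by $\Lambda t$. Every vertex $g$ of $S_t$ satisfies
\[
f(t')\geq f(t)-\varepsilon+g^{\intercal}(t'-t)\qquad\text{for all }t'\in[-1,1]^K.
\]
By averaging, the same inequality holds for every $g\in S_t$.

Suppose that $t+g=t'+g'$ with $t,t'\in H$, $g\in S_t$, and $g'\in S_{t'}$. Adding the two corresponding inequalities gives
\[
\|t-t'\|^2=(g'-g)^{\intercal}(t-t')\leq2\varepsilon.
\]
The sets $t+S_t$ are therefore disjoint as $t$ ranges over a $2\sqrt\varepsilon$-separated subset of $H$. Each has volume at least $v$, and all lie in a ball whose radius depends only on $K$ and $\Lambda$. A maximal such subset thus has at most $C/v$ points. The balls of radius $2\sqrt\varepsilon$ around them cover $H$.
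\qed

\subsection{Proof of \texorpdfstring{\cref{lem:kappa}}{Lemma 2}}
\label{proof:kappa}
Let $T$ be the Taylor polynomial of the cosine consisting of the terms of degree less than $b$. Since $b$ is not an even integer, the integral
\[
I(j)=\int_0^\infty\bigl(\cos(ju)-T(ju)\bigr)u^{-1-b}\,du
\]
converges, and scaling gives $I(j)=|j|^bI(1)$. Multiply by $(-1)^j\binom{2m}{m+j}$ and sum over $|j|\leq m$. The polynomial terms cancel, and the cosines sum to $(2\sin(u/2))^{2m}$. Hence
\[
\kappa(b)I(1)=\int_0^\infty\bigl(2\sin(u/2)\bigr)^{2m}u^{-1-b}\,du>0.
\]
This shows that $\kappa(b)\neq0$. If $b<2$, then $T=1$ and $I(1)<0$, so $\kappa(b)<0$.
\qed

\subsection{Proof of \texorpdfstring{\cref{lem:penalty}}{Lemma 3}}
\label{proof:penalty}
Suppose that $\pi\in\cK$ does not minimize $c$. Write $\pi=(1-w)\pi'+w\pi''$ with $0<w\leq1$, where $\pi'$ minimizes $c$ and $\pi''$ is a convex combination of elements of $S$ that do not. Then $c(\pi)-c(\pi')\geq wg$, while $|\Psi(\pi)-\Psi(\pi')|\leq w\Lambda\operatorname{diam}(\cK)$. The objective $2nc+\Psi$ is thus strictly smaller at $\pi'$ than at $\pi$.
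\qed

\end{document}
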